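# Sector Counting by Rolle's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz bounded the number of quartets of sectors on a strictly convex Fermi curve that conserve momentum. With a related count they proved that particle–particle ladders are irrelevant when the curve is strongly asymmetric. We give short proofs of these results, with the same bounds. Rolle's theorem replaces the volume estimates and the inversion of the map $(\mathbf k_1,\mathbf k_2)\mapsto\mathbf k_1+\mathbf k_2$. The count of quartets needs neither symmetry nor asymmetry of the curve.

**Table of Contents**

§I Introduction
§II Momenta with a Prescribed Sum
§III Sectorized Kernels and their Norms
§IV Pairs of Sectors and Particle–Particle Ladders
References
Notation

## I. Introduction

In the renormalization group analysis of a two dimensional Fermi system, a thin neighbourhood of the Fermi curve is cut into sectors. One then has to know how many tuples of sectors can meet at a vertex that conserves momentum. The main results of [FKT4] are a count of quartets (Proposition XX.10), its companion for $2n$ sectors (Proposition XX.11), a count of pairs for asymmetric curves (Proposition XXII.1), and the resulting bound on particle–particle ladders (Theorem XXII.8). We reprove all four.

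As in [FKT4], the dispersion relation $e(\mathbf k)$ is $r+3$ times differentiable with $r\ge2$, and $\nabla e\neq 0$ on the Fermi curve $F=\{\mathbf k\in\mathbb R^2\mid e(\mathbf k)=0\}$. The curve is closed and strictly convex, and its curvature does not vanish. We write $d$ for distance along $F$. The *antipode* $a(\mathbf k)$ is the other point of $F$ whose tangent line is parallel to that at $\mathbf k$. A subset of $F$ is *$\mathfrak l$–separated* if distinct points of it are at distance at least $\mathfrak l$.

We fix a number $K\ge1$. The symbol "const" denotes positive constants that depend only on $K$ and the geometry.

**Definition I.1** Let $0<\mathfrak l^2\le\Lambda\le\mathfrak l$.

i) For $\mathbf k\in F$, let $J(\mathbf k)=\{\mathbf y\in F\mid d(\mathbf y,\mathbf k)\le K\mathfrak l\}$. The *sector* $S(\mathbf k)$ is the set of points of $\mathbb R^2$ within distance $K\Lambda$ of $J(\mathbf k)$.

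ii) A *target* $T$ is either a sector $S(\mathbf p)$ with $\mathbf p\in F$, or a single point $\{\mathbf q\}$ with $\mathbf q\in\mathbb R^2$.

iii) For $\Gamma\subset F$ and $n\ge 2$, let $Mom_{2n-1}(\Gamma,T)$ be the set of $(\mathbf k_1,\dots,\mathbf k_{2n-1})\in\Gamma^{2n-1}$ for which there are $x_i\in S(\mathbf k_i)$ with
$$x_1+\dots+x_n-x_{n+1}-\dots-x_{2n-1}\in T$$

**Remark I.2** The sectors of [FKT4] are the sets $\{x\mid |e(x)|\le\Lambda,\ d(\pi_F x,\mathbf k)\le\mathfrak l/2\}$, where $\pi_F$ is a smooth projection of a neighbourhood of $F$ onto $F$. Since $\nabla e\ne0$ on $F$, we have $|x-\pi_Fx|\le\mathrm{const}\,|e(x)|$. So these sets lie in $S(\mathbf k)$ if $K$ is large. Hence our two kinds of target cover the sets called $Mom_{2n-1}(\Gamma,\mathbf p)$ and $Mom^\sim_{2n-1}(\Gamma,\mathbf q)$ there.

**Theorem I.3** *Let $\Gamma\subset F$ be $\mathfrak l$–separated and let $T$ be a target.*

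*i) Let $I_1,\dots,I_{2n-1}$ be intervals of length $\delta>0$ in $F$, and set*
$$\omega=\max_{i\ne j}\ \min\big\{d(I_i,I_j),\,d(I_i,a(I_j))\big\}$$
*If $\omega\ge\delta$, then*
$$\#\Big(Mom_{2n-1}(\Gamma,T)\cap(I_1\times\dots\times I_{2n-1})\Big)\le\mathrm{const}\ n^2\Big(\frac\delta{\mathfrak l}+1\Big)^{2n-3}\Big(1+\frac\Lambda{\mathfrak l\omega}\Big)$$

*ii) The total number of triples obeys*
$$\#Mom_3(\Gamma,T)\le\frac{\mathrm{const}}{\mathfrak l}\Big(1+\frac\Lambda{\mathfrak l}\log\frac\Lambda{\mathfrak l^2}\Big)$$

Part (i) contains Proposition XX.11 of [FKT4], whose $\omega$ is three times ours. Part (ii) is Proposition XX.10. The proof, in §II, uses only that $F$ is a $C^2$ convex curve of positive curvature.

**Definition I.4** Orient $F$ counterclockwise, and let $\vec t$ and $\vec n$ be the unit tangent and inward unit normal at $\mathbf k\in F$. Near $\mathbf k$, write $F$ as the graph $x\mapsto\mathbf k+x\vec t+\varphi_{\mathbf k}(x)\vec n$. The curve is *strongly asymmetric* if there is an $n_0\le r$ such that, for every $\mathbf k\in F$, the function $\varphi_{\mathbf k}-\varphi_{a(\mathbf k)}$ has a nonzero derivative of order at most $n_0$ at $0$. Necessarily $n_0\ge2$.

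**Theorem I.5** *Let $F$ be strongly asymmetric, let $0<\mathfrak l\le\mathrm{length}(F)$, and let $\Gamma\subset F$ be $\mathfrak l$–separated. Then, for every $\mathbf q\in\mathbb R^2$,*
$$\#\big\{(\mathbf k_1,\mathbf k_2)\in\Gamma^2\ \big|\ |\mathbf k_1+\mathbf k_2-\mathbf q|\le K\mathfrak l\big\}\le\mathrm{const}\ \mathfrak l^{\frac1{n_0}-1}$$

This theorem is proved after Lemma IV.1, independently of §II except for the elementary bound (II.3). It gives Proposition XXII.1 and Theorem XXII.8 of [FKT4], which appear here as Corollary IV.2 and Theorem IV.3.

No result of [FKT4] is used. The only estimate that we quote is the standard power counting bound for ladders from [FKT3]. It enters in the last line of the proof of Theorem IV.3, as it does in [FKT4]. In §III we also deduce the comparison of the $1$– and $3$–norms. We do not repeat the estimates on change of sectorization in [FKT4].

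Sector counting began with [FMRT], for the circle; see also [DR, Appendix B]. Symmetric convex curves are treated in [BGM, §7], through a parallelogram lemma that inverts the map $(\mathbf k_1,\mathbf k_2)\mapsto\mathbf k_1+\mathbf k_2$. The method of [FKT4] converts counts into volumes and computes the volumes by a change of variables. This requires a global bound on the multiplicity of the same map, which is where symmetry or strong asymmetry is assumed. Wang [W] extends that method to further $C^2$ curves. That paper also states a version of Theorem I.3.i for strictly convex $C^2$ curves, referring to [FKT4] for the counting argument. What we offer as new is therefore the proofs.

From these papers we keep the choice of a most transversal pair of legs and the dyadic decomposition by angle. Lemma II.1 is a form of [FKT4, Proposition XX.6]. Two steps replace the rest.

- We subtract two solutions and project onto the normal of one chord, whose direction is located by Rolle's theorem. This removes one leg exactly and leaves a scalar inequality for the other. Similar comparisons of chords are familiar in Fourier analysis [F].
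- We deduce part (ii) of Theorem I.3 from part (i). Solutions are then compared only within a product of intervals, and no global multiplicity bound is needed.

For pairs, [FKT4] distinguishes transversal, nearly equal and nearly antipodal momenta. It treats the first case by the volume method and the third by a study of the curve $\mathbf k+a(\mathbf k)$. We treat all cases at once, using the function $e(\mathbf q-\mathbf k)$. The idea that the gain comes from the finite order of tangency between $F$ and $\mathbf q-F$ is explained informally in [FKT1, §II.5]; related volume bounds are in [FST, Appendix C]. Our last step is a discrete form of the classical sublevel set estimate; see [CCW] and [FKT4, Lemma XXII.4].

## II. Momenta with a Prescribed Sum

### The Tangent Angle

Let $\vec t(\theta)=(\cos\theta,\sin\theta)$ and $\vec n(\theta)=(-\sin\theta,\cos\theta)$. Denote by $\mathbf k(\theta)$ the point of $F$ with unit tangent $\vec t(\theta)$. Then
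$$\dot{\mathbf k}(\theta)=\rho(\theta)\,\vec t(\theta),\qquad a(\mathbf k(\theta))=\mathbf k(\theta+\pi)$$
where the radius of curvature obeys $0<\rho_-\le\rho\le\rho_+$.

Let $\angle(\mathbf k,\mathbf k')\in[0,\frac\pi2]$ be the angle between the tangent lines at $\mathbf k$ and $\mathbf k'$. It satisfies the triangle inequality, and
$$\rho_-\,\angle(\mathbf k,\mathbf k')\le\min\{d(\mathbf k,\mathbf k'),d(\mathbf k,a(\mathbf k'))\}\le\rho_+\,\angle(\mathbf k,\mathbf k')\tag{II.1}$$
The component of a chord in the direction $\vec n(\xi)$ is
$$\vec n(\xi)\cdot\big(\mathbf k(\beta)-\mathbf k(\alpha)\big)=\int_\alpha^\beta\sin(\theta-\xi)\,\rho(\theta)\,d\theta\tag{II.2}$$
On a compact embedded $C^1$ curve, $d$ is comparable to Euclidean distance. So, for $\mathfrak l$–separated $\Gamma$,
$$\text{a disk of radius }R\text{ contains at most }\mathrm{const}\,(1+R/\mathfrak l)\text{ points of }\Gamma\tag{II.3}$$

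### Nearly Parallel Momenta

Set $\epsilon_i=1$ for $1\le i\le n$ and $\epsilon_i=-1$ for $n<i\le 2n-1$. The *total momentum* and the *spread* of $\underline{\mathbf k}=(\mathbf k_1,\dots,\mathbf k_{2n-1})\in F^{2n-1}$ are
$$P(\underline{\mathbf k})=\sum_i\epsilon_i\mathbf k_i,\qquad\Omega(\underline{\mathbf k})=\max_{i,j}\angle(\mathbf k_i,\mathbf k_j)$$
Each sector lies within $2K\mathfrak l$ of its center. Therefore
$$|P(\underline{\mathbf k})-x|\le\mathrm{const}\ n\mathfrak l\qquad\text{for all }\underline{\mathbf k}\in Mom_{2n-1}(\Gamma,T),\ x\in T\tag{II.4}$$

When the spread is small, the total momentum nearly determines the common direction.

**Lemma II.1** *For all $\underline{\mathbf k},\underline{\mathbf k}'\in F^{2n-1}$,*
$$\angle(\mathbf k_1,\mathbf k_1')\le\mathrm{const}\,\Big(|P(\underline{\mathbf k})-P(\underline{\mathbf k}')|+n\,\Omega(\underline{\mathbf k})+n\,\Omega(\underline{\mathbf k}')\Big)$$

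**Proof:** Replace each $\mathbf k_i$ by the nearer of $\mathbf k_1$ and $a(\mathbf k_1)$. By (II.1), this moves $P(\underline{\mathbf k})$ by at most $2n\rho_+\Omega(\underline{\mathbf k})$. Since $\sum\epsilon_i=1$, the new sum has the form
$$P_m(\theta)=(m+1)\,\mathbf k(\theta)-m\,\mathbf k(\theta+\pi)$$
with an integer $m\ge0$ and $\mathbf k(\theta)\in\{\mathbf k_1,a(\mathbf k_1)\}$. In the same way, $\underline{\mathbf k}'$ gives $P_{m'}(\theta')$. We may assume that $|\theta-\theta'|\le\pi$ and $m\ge m'$. It suffices to show that
$$|P_m(\theta)-P_{m'}(\theta')|\ge2\rho_-\sin\tfrac{|\theta-\theta'|}2$$

Suppose that $m=m'$. We have $\dot P_m(\alpha)=\big((m+1)\rho(\alpha)+m\rho(\alpha+\pi)\big)\vec t(\alpha)$, and the scalar factor is at least $\rho_-$. Integrating the component along $\vec t\big(\frac{\theta+\theta'}2\big)$ between $\theta$ and $\theta'$ gives the claim.

Suppose that $m>m'$. By (II.2), the function $h(\alpha)=\vec n(\theta)\cdot\mathbf k(\alpha)$ is smallest at $\theta$ and largest at $\theta+\pi$, and these two values differ by at least $2\rho_-$. Hence
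$$\vec n(\theta)\cdot\big(P_{m'}(\theta')-P_m(\theta)\big)\ge(m-m')\big(h(\theta+\pi)-h(\theta)\big)\ge2\rho_-$$
∎

### Momenta in Prescribed Intervals

**Proof of Theorem I.3.i:** Let the maximum defining $\omega$ be attained at the indices $\mu\ne\nu$. Each $I_i$ contains at most $\delta/\mathfrak l+1$ points of $\Gamma$. So we fix $\mathbf k_i\in\Gamma\cap I_i$ for all $i\ne\mu,\nu$. We must show that at most $\mathrm{const}\,n^2(1+\frac\Lambda{\mathfrak l\omega})$ pairs $(\mathbf k_\mu,\mathbf k_\nu)\in I_\mu\times I_\nu$ complete these to an element of $Mom_{2n-1}(\Gamma,T)$.

If $\omega\le4K\mathfrak l\rho_+/\rho_-$, then $\delta\le\mathrm{const}\,\mathfrak l$ and the number of all pairs is bounded. Assume the contrary, and enlarge $I_i$ to the interval $I_i^+=\bigcup_{\mathbf k\in I_i}J(\mathbf k)$, which has length at most $\mathrm{const}\,\omega$. By (II.1),
$$\angle\ge\frac\omega{2\rho_+}\ \text{ on }I_\mu^+\times I_\nu^+,\qquad\quad\angle\le\mathrm{const}\,\omega\ \text{ on every }I_i^+\times I_j^+\tag{II.5}$$

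Let $\underline{\mathbf k}$ be a completion, with $x_i\in S(\mathbf k_i)$ as in Definition I.1. Choose $\mathbf y_i\in J(\mathbf k_i)$ within $K\Lambda$ of $x_i$. If $T=S(\mathbf p)$, choose $\mathbf y_0\in J(\mathbf p)$ within $K\Lambda$ of $\sum\epsilon_ix_i$. If $T=\{\mathbf q\}$, put $\mathbf y_0=\mathbf q$. Do the same for a second completion $\underline{\mathbf k}'$. The chords $\mathbf v_i=\mathbf y_i'-\mathbf y_i$ then obey
$$\Big|\sum_{i=1}^{2n-1}\epsilon_i\mathbf v_i-\mathbf v_0\Big|\le4nK\Lambda\tag{II.6}$$

By Rolle's theorem, the tangent at some point $\mathbf k(\xi)\in I_\nu^+$ is parallel to $\mathbf v_\nu$. Thus $\vec n(\xi)\cdot\mathbf v_\nu=0$. We estimate the components of the other chords along $\vec n(\xi)$, using (II.2) and (II.5).

- For $i\ne0,\mu,\nu$, both ends of $\mathbf v_i$ lie in $J(\mathbf k_i)$. So $|\vec n(\xi)\cdot\mathbf v_i|\le\mathrm{const}\,\mathfrak l\omega$.
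- If $T$ is a point, then $\mathbf v_0=0$. If $T=S(\mathbf p)$, apply Lemma II.1 to $\underline{\mathbf k}$ and the tuple $(\mathbf p,\dots,\mathbf p)$, which has total momentum $\mathbf p$ and spread zero. With (II.4), this gives $\angle(\mathbf k_1,\mathbf p)\le\mathrm{const}\,n\omega$. So $|\vec n(\xi)\cdot\mathbf v_0|\le\mathrm{const}\,n\mathfrak l\omega$.
- On $I_\mu^+$, the function $\sin(\theta-\xi)$ has absolute value at least $\frac\omega{\pi\rho_+}$, and hence has constant sign. So $|\vec n(\xi)\cdot\mathbf v_\mu|\ge\frac\omega{\pi\rho_+}\,d(\mathbf y_\mu,\mathbf y_\mu')$.

Inserting these bounds in (II.6) gives $\omega\,d(\mathbf y_\mu,\mathbf y'_\mu)\le\mathrm{const}\,n(\mathfrak l\omega+\Lambda)$. Therefore
$$d(\mathbf k_\mu,\mathbf k_\mu')\le\mathrm{const}\ n\Big(\mathfrak l+\frac\Lambda\omega\Big)$$
and $\mathbf k_\mu$ takes at most $\mathrm{const}\,n(1+\frac\Lambda{\mathfrak l\omega})$ values. Once $\mathbf k_\mu$ is fixed as well, (II.4) confines $\mathbf k_\nu$ to a disk of radius $\mathrm{const}\,n\mathfrak l$. By (II.3), this leaves at most $\mathrm{const}\,n$ values for $\mathbf k_\nu$. ∎

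### Quartets

**Proof of Theorem I.3.ii:** Put $\omega_m=2^m\mathfrak l$. Let $\mathcal M_0$ consist of the triples in $Mom_3(\Gamma,T)$ with spread at most $\mathfrak l$. For $m\ge1$, let $\mathcal M_m$ consist of those with spread in $(\omega_m/2,\omega_m]$. Only indices with $\omega_m\le\pi$ occur.

By (II.4) and Lemma II.1, any two entries of any two triples in $\mathcal M_m$ make an angle of at most $\mathrm{const}\,\omega_m$. So all these entries lie in the union of two intervals of length at most $\mathrm{const}\,\omega_m$. In particular, $\#\mathcal M_0\le\mathrm{const}$.

For $m\ge1$, cover this union by a bounded number of intervals of length $\delta=\rho_-\omega_m/6$. The tangent turns by at most $\omega_m/6$ along each of them. If a product $I_1\times I_2\times I_3$ of these intervals meets $\mathcal M_m$, then $\angle\ge\omega_m/2-2\omega_m/6=\omega_m/6$ throughout some $I_i\times I_j$. By (II.1), part (i) applies to this product with $\omega\ge\delta$. There are boundedly many products, so
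$$\#\mathcal M_m\le\mathrm{const}\Big(\frac\delta{\mathfrak l}+1\Big)\Big(1+\frac\Lambda{\mathfrak l\delta}\Big)\le\mathrm{const}\ \max\Big\{2^m,\frac\Lambda{\mathfrak l^2}\Big\}$$

The numbers $2^m$ add up to at most $2\pi/\mathfrak l$. The second entry of the maximum is the larger one for at most $1+\log_2(\Lambda/\mathfrak l^2)$ values of $m$. Since $\Lambda/\mathfrak l^2\le1/\mathfrak l$, summing over $m$ gives the claim. ∎

## III. Sectorized Kernels and their Norms

We recall the parts of the framework of [FKT3] that are needed for the applications. Let $M>1$ be the scale parameter. Our constants "const" do not depend on $M$.

In a *sectorization* $\Sigma$ of length $\mathfrak l$ at scale $j$, each sector $s$ lies over an interval of $F$ of length $\mathfrak l$. The midpoints $\mathbf c_s$ of these intervals are $\frac34\mathfrak l$–separated. The extended sector $\tilde s\subset\mathbb R\times\mathbb R^2$ satisfies
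$$(k_0,\mathbf k)\in\tilde s\quad\Longrightarrow\quad|e(\mathbf k)|\le\sqrt2\,M^{1-j},\quad d(\pi_F\mathbf k,\mathbf c_s)\le\mathfrak l/2\tag{III.1}$$

A kernel $f\in\check{\mathcal F}_{4;\Sigma}$ has four legs, each with a creation/annihilation index $b_i\in\{0,1\}$. A leg is either *external* and carries a momentum, or *internal* and carries a position and a sector. So $f$ has sixteen components. The *label* $z_i$ of a leg is its argument if it is external, and its sector if it is internal.

To a component and a choice of labels one assigns the formal power series
$$W(z_1,\dots,z_4)=\sum_\delta\frac{t^\delta}{\delta!}\ \max_{\mathrm D}\ |\!|\!|\mathrm Df|\!|\!|_{1,\infty}$$
Here $\mathrm D$ runs over the differential–decay operators of multi-index $\delta$, and $|\!|\!|\cdot|\!|\!|_{1,\infty}$ is the $L^1$–$L^\infty$ norm in the internal variables. Suprema and inequalities are taken coefficientwise. We use only two properties of $W$.

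- Its coefficients are nonnegative.
- It vanishes unless $\sum_i(-1)^{b_i}k_i=0$ for some indices $b_i$ at which $f$ is nonzero and some momenta $k_i$ that fit the labels. This means that $k_i$ is the given momentum on an external leg, and lies in the extended sector on an internal leg.

For $p=1,3$, the $p$–norm of a component with at most $p$ external legs is obtained as follows. Fix $p$ labels, including all external ones, sum $W$ over the remaining sectors, and take the supremum over all such choices. Components with two or more external legs do not contribute to the $1$–norm. The *channel norm* concerns the components whose third and fourth legs are internal, and is $\sup_{z_1,z_2}\sum_{s_3,s_4}W$.

Adding over components gives $|f|_{1,\Sigma}$, $|f|_{3,\Sigma}$ and $|f|_{ch,\Sigma}$. (We omit the tildes that these norms carry in [FKT3].) For a component with at most two external legs,
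$$\text{every value of }W\text{ is bounded by the 3–norm of that component}\tag{III.2}$$

The kernel *conserves particle number* if it vanishes unless exactly two of the $b_i$ are zero. It is *of particle–particle type* if it vanishes unless $b_1=b_2=0$ and $b_3=b_4=1$.

**Proposition III.1** *Let $M^{1-j}\le\mathfrak l\le M^{(1-j)/2}$, and let $f\in\check{\mathcal F}_{4;\Sigma}$ conserve particle number. Then*
$$|f|_{1,\Sigma}\le\frac{\mathrm{const}}{\mathfrak l}\Big(1+\frac1{\mathfrak lM^{j-1}}\log\frac1{\mathfrak l^2M^{j-1}}\Big)\,|f|_{3,\Sigma}$$
*In particular, $|f|_{1,\Sigma}\le\frac{\mathrm{const}}{\mathfrak l}|f|_{3,\Sigma}$ if $j\ge4$ and $M^{-2j/3}\le\mathfrak l\le M^{-j/2}$.*

**Proof:** Fix the label of one leg. If $W\ne0$, the spatial momentum of that leg is $x_1+x_2-x_3$, where the $x_i$ are the spatial momenta of the other three legs in some order. By (III.1) and Remark I.2, we may apply Theorem I.3.ii with $\Gamma=\{\mathbf c_s\mid s\in\Sigma\}$, length $\frac34\mathfrak l$ and $\Lambda=\frac34M^{1-j}$. This bounds the number of nonzero terms in the sum over sectors, and (III.2) bounds each term.

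In the last case, the logarithmic term is at most $7y^{-1}\log y$ with $y=M^{j/3-1}\ge1$, and so is bounded. ∎

This recovers Lemma XXI.1 and Proposition XIX.1 of [FKT4].

## IV. Pairs of Sectors and Particle–Particle Ladders

In this section $F$ is strongly asymmetric. Let $\gamma(\sigma)$ parametrize $F$ by arc length, and set
$$g_{\mathbf q}(\sigma)=e\big(\mathbf q-\gamma(\sigma)\big)$$
The $\sigma$–derivatives of order at most $n_0$ are jointly continuous in $(\mathbf q,\sigma)$.

**Lemma IV.1** *For every $\mathbf q$ and $\sigma_0$ there is an $m$ with $0\le m\le n_0$ and $g_{\mathbf q}^{(m)}(\sigma_0)\ne0$.*

**Proof:** Put $\mathbf k=\gamma(\sigma_0)$ and $\mathbf k'=\mathbf q-\mathbf k$, and let $\vec t,\vec n$ be the tangent and normal at $\mathbf k$. We may assume that $g_{\mathbf q}(\sigma_0)=\dot g_{\mathbf q}(\sigma_0)=0$. Then $\mathbf k'\in F$ and $\nabla e(\mathbf k')$ is parallel to $\vec n$. So $\mathbf k'$ is $a(\mathbf k)$ or $\mathbf k$.

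Near $\mathbf k'$, the curve $F$ is the graph $x\mapsto\mathbf k'-x\vec t-\psi(x)\vec n$, where
$$\psi(x)=\begin{cases}\varphi_{a(\mathbf k)}(x)&\text{if }\mathbf k'=a(\mathbf k)\\-\varphi_{\mathbf k}(-x)&\text{if }\mathbf k'=\mathbf k\end{cases}$$
In both cases $\varphi_{\mathbf k}-\psi$ has a nonzero derivative of order at most $n_0$ at $0$. In the first case this is strong asymmetry. In the second, the second derivative is twice the curvature.

Write $\gamma(\sigma)=\mathbf k+x\vec t+\varphi_{\mathbf k}(x)\vec n$, so that $|x|$ is comparable to $|\sigma-\sigma_0|$. Since $e$ vanishes on the graph of $\psi$ and $\vec n\cdot\nabla e(\mathbf k')\ne0$, the mean value theorem gives, for small $x$,
$$|g_{\mathbf q}(\sigma)|=\big|e\big(\mathbf k'-x\vec t-\varphi_{\mathbf k}(x)\vec n\big)\big|\ge c\,|\varphi_{\mathbf k}(x)-\psi(x)|\ge c'\,|\sigma-\sigma_0|^{n_0}$$
with $c,c'>0$. By Taylor's theorem, the derivatives of order at most $n_0$ cannot all vanish at $\sigma_0$. ∎

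**Proof of Theorem I.5:** We may assume that $\mathfrak l$ is small, since otherwise $\#\Gamma$ is bounded. We may also assume that $\mathbf q$ lies in a fixed compact disk $Q$, since otherwise there are no pairs. By (II.3), each $\mathbf k_1$ has boundedly many partners $\mathbf k_2$. If $\mathbf k_1=\gamma(\sigma)$ has a partner, then
$$|g_{\mathbf q}(\sigma)|=|e(\mathbf q-\mathbf k_1)-e(\mathbf k_2)|\le A\mathfrak l\tag{IV.1}$$
with a constant $A$. So it suffices to count the points of $\Gamma$ that obey (IV.1).

By Lemma IV.1 and compactness, there is a $b>0$ with $\max_{m\le n_0}|g^{(m)}_{\mathbf q}(\sigma)|\ge2b$ for all $\mathbf q\in Q$ and all $\sigma$. By uniform continuity, we can cut $F$ into finitely many intervals, independent of $\mathbf q$, on which each of these derivatives varies by at most $b$. Fix $\mathbf q$ and one such interval $U$. For some $m\le n_0$ we have $|g_{\mathbf q}^{(m)}|\ge b$ throughout $U$.

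If $m=0$, no point of $U$ obeys (IV.1), because $\mathfrak l$ is small. Let $m\ge1$, fix a constant $B>2\max\{1,A/b\}$, and put
$$h=B\,\mathfrak l^{1/n_0},\qquad L=\lceil h/\mathfrak l\rceil$$
Suppose that more than $mL$ points of $\Gamma\cap U$ obey (IV.1). Taking every $L$th one, we find $\sigma_0<\dots<\sigma_m$ with gaps at least $h$. Subtract from $g_{\mathbf q}$ its Lagrange interpolation polynomial at these points, and apply Rolle's theorem $m$ times. This gives a point $\zeta$ of $U$ with
$$b\le|g_{\mathbf q}^{(m)}(\zeta)|=m!\,\bigg|\sum_{i=0}^m\frac{g_{\mathbf q}(\sigma_i)}{\prod_{i'\ne i}(\sigma_i-\sigma_{i'})}\bigg|\le\sum_{i=0}^m\binom mi\frac{A\mathfrak l}{h^m}\le\Big(\frac2B\Big)^mA<b$$
which is impossible. So $U$ contributes at most $n_0L\le\mathrm{const}\ \mathfrak l^{1/n_0-1}$ points. ∎

**Corollary IV.2** *Let $\Sigma$ be a sectorization of scale $j\ge2$ and length $\mathfrak l\ge M^{1-j}$. Let $s_1',s_2'\in\Sigma$ and $k_1,k_2\in\mathbb R\times\mathbb R^2$, and let $Z$ be one of the sets $\tilde s_1'+\tilde s_2'$, $\ k_1+\tilde s_1'$ and $\{k_1+k_2\}$. Then*
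$$\#\big\{(s_1,s_2)\in\Sigma^2\ \big|\ (\tilde s_1+\tilde s_2)\cap Z\ne\emptyset\big\}\le\mathrm{const}\ \mathfrak l^{\frac1{n_0}-1}$$

**Proof:** By (III.1) and Remark I.2, the spatial projection of each $\tilde s$ lies within $\mathrm{const}\,\mathfrak l$ of $\mathbf c_s$. So that of $Z$ lies within $\mathrm{const}\,\mathfrak l$ of some point $\mathbf q$, and every pair being counted obeys $|\mathbf c_{s_1}+\mathbf c_{s_2}-\mathbf q|\le\mathrm{const}\,\mathfrak l$. Apply Theorem I.5 to the $\frac34\mathfrak l$–separated set of midpoints. ∎

### Ladders

The setting is that of [FKT4, Theorem XXII.8], in the notation of [FKT3]. We assume the following.

- $\Sigma$ is a sectorization of scale $j\ge2$ and length $M^{3/2-j}\le\mathfrak l\le M^{(1-j)/2}$.
- The two–legged kernels $u,v\in\mathcal F_0(2;\Sigma)$ are antisymmetric, spin independent and particle number conserving, with $|\check u(k)|,|\check v(k)|\le\frac12|\imath k_0-e(\mathbf k)|$.
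- The formal power series $X\in\mathfrak N_3$ obeys $|u|_{1,\Sigma}\le\frac12X$. Its constant term obeys $M^jX_{\mathbf 0}\le\min\{\tau_1,\tau_2\}$, with the constants $\tau_1,\tau_2$ of [FKT3, Proposition XIII.5 and Lemma XIII.6].

With the scale functions $\nu^{(j)}$ and $\nu^{(\ge j+1)}$ and the series $\mathfrak c_j$ of [FKT3], put
$$C(k)=\frac{\nu^{(j)}(k)}{\imath k_0-e(\mathbf k)-\check u(k)},\qquad D(k)=\frac{\nu^{(\ge j+1)}(k)}{\imath k_0-e(\mathbf k)-\check v(k)},\qquad\mathfrak e_j(X)=\frac{\mathfrak c_j}{1-M^jX}$$
Let $L_\ell(f;C,D)$ be the ladder with $\ell+1$ rungs $f$ and $\ell$ bubbles formed from the propagators $C$ and $D$.

We quote the power counting bound [FKT3, Proposition D.7], with $M^jX$ in place of $X$, in the form in which [FKT4] uses it. Under the assumptions above, for $f\in\check{\mathcal F}_{4;\Sigma}$ and $\ell\ge1$,
$$|L_\ell(f;C,D)|_{3,\Sigma}\le\big(\mathrm{const}_M\ \mathfrak l\ \mathfrak e_j(X)\big)^\ell\ |f|_{ch,\Sigma}^{\,\ell}\ |f|_{3,\Sigma}\tag{IV.2}$$
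Here $\mathrm{const}_M$ may depend on $M$, but not on the scale. The bound (IV.2) does not involve asymmetry. The trivial count of $\mathrm{const}/\mathfrak l$ pairs of sectors would exactly cancel its factor $\mathfrak l$, so all of the gain below comes from Corollary IV.2.

**Theorem IV.3** *Let $F$ be strongly asymmetric, and let $f\in\check{\mathcal F}_{4;\Sigma}$ be of particle–particle type. Under the assumptions above, for all $\ell\ge1$,*
$$|L_\ell(f;C,D)|_{3,\Sigma}\le\big(\mathrm{const}_M\ \mathfrak l^{1/n_0}\ \mathfrak e_j(X)\big)^\ell\ |f|_{3,\Sigma}^{\,\ell+1}$$

**Proof:** For a kernel of this type, conservation of momentum reads $k_1+k_2=k_3+k_4$. Fixing the labels $z_1,z_2$ confines $k_1+k_2$ to a set $Z$ as in Corollary IV.2. So $W(z_1,z_2,s_3,s_4)$ is nonzero for at most $\mathrm{const}\ \mathfrak l^{1/n_0-1}$ pairs $(s_3,s_4)$. By (III.2),
$$|f|_{ch,\Sigma}\le\mathrm{const}\ \mathfrak l^{\frac1{n_0}-1}\,|f|_{3,\Sigma}$$
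Insert this in (IV.2). ∎

## References

Statement and section numbers refer to the arXiv versions.

[BGM] G. Benfatto, A. Giuliani, V. Mastropietro, **Low temperature analysis of two dimensional Fermi systems with symmetric Fermi surface**, Ann. Henri Poincaré **4** (2003), 137–193; cond-mat/0207210.

[CCW] A. Carbery, M. Christ, J. Wright, **Multidimensional van der Corput and sublevel set estimates**, J. Amer. Math. Soc. **12** (1999), 981–1015.

[DR] M. Disertori, V. Rivasseau, **Interacting Fermi liquid in two dimensions at finite temperature, Part I: Convergent attributions**, Commun. Math. Phys. **215** (2000), 251–290; cond-mat/9907130.

[F] C. Fefferman, **A note on spherical summation multipliers**, Israel J. Math. **15** (1973), 44–52.

[FKT1] J. Feldman, H. Knörrer, E. Trubowitz, **A Two Dimensional Fermi Liquid, Part 1: Overview**, Commun. Math. Phys. **247** (2004), 1–47; math-ph/0209047.

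[FKT3] J. Feldman, H. Knörrer, E. Trubowitz, **Single Scale Analysis of Many Fermion Systems, Part 3: Sectorized Norms**, Rev. Math. Phys. **15** (2003), 1039–1120; math-ph/0209042.

[FKT4] J. Feldman, H. Knörrer, E. Trubowitz, **Single Scale Analysis of Many Fermion Systems, Part 4: Sector Counting**, Rev. Math. Phys. **15** (2003), 1121–1169; math-ph/0209043.

[FMRT] J. Feldman, J. Magnen, V. Rivasseau, E. Trubowitz, **An Infinite Volume Expansion for Many Fermion Green's Functions**, Helv. Phys. Acta **65** (1992), 679–721.

[FST] J. Feldman, M. Salmhofer, E. Trubowitz, **Perturbation Theory around Non–Nested Fermi Surfaces II**, Comm. Pure Appl. Math. **51** (1998), 1133–1246; cond-mat/9701073.

[W] Z. Wang, **On the Sector Counting Lemma**, Lett. Math. Phys. **111** (2021); arXiv:2109.02135.

## Notation

| Symbol | Description | Reference |
|---|---|---|
| $d$, $a$ | distance along $F$, antipode | §I |
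| $J(\mathbf k)$, $S(\mathbf k)$ | interval and sector around $\mathbf k$ | Definition I.1 |
| $Mom_{2n-1}(\Gamma,T)$ | tuples whose signed sum can reach the target $T$ | Definition I.1 |
| $\varphi_{\mathbf k}$, $n_0$ | local graph of $F$, order of asymmetry | Definition I.4 |
| $\rho_\pm$ | bounds on the radius of curvature | §II |
| $\angle$ | angle between tangent lines | (II.1) |
| $P$, $\Omega$ | total momentum, spread | before Lemma II.1 |
| $\mathbf c_s$, $\tilde s$ | midpoint and extension of a sector | (III.1) |
| $W$ | size of a kernel at fixed labels | §III |
| $g_{\mathbf q}$ | $e(\mathbf q-\cdot)$ along $F$ | before Lemma IV.1 |
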